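\documentclass{ws-ijmpd}

\begin{document}

\markboth{Optimal Ranging Geometry}
{Optimal Ranging Geometry for Lunar Position, Orientation, and Tides}

\catchline{}{}{}{}{}

\title{Optimal Ranging Geometry for Lunar Position, Orientation, and Tides}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The value of the retroreflectors now being sent to the Moon depends on
where they land and how they are observed. Earlier error analyses
compared a few chosen sites. In this paper we find the best geometry
among all arrangements of reflectors, ground stations, and observing
time, in a leading-order model with independent errors. For the six
degrees of freedom of a rigid Moon we give every optimal trade-off among
four direction-averaged errors in closed form. When the Love numbers
$h_2$ and $l_2$ are also estimated from the monthly tide, the smallest
error ellipsoid requires that the observations be divided 3:2:1 among
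the limb, a ring $60^\circ$ from the center of the disk, and the center
itself. Six reflectors are necessary and sufficient to reach this
optimum. A network of ten existing and proposed sites, however it is
scheduled, needs more than twice as much data to match it in $h_2$ and
more than 3.4 times as much in $l_2$.
\end{abstract}

\section{Introduction}

For half a century, lunar laser ranging (LLR) relied on five arrays
grouped in the equatorial and northern parts of the near side. A sixth
target, the single corner cube NGLR-1, landed in Mare Crisium in March
2025 and has been observed from three stations. Another, MoonLIGHT, is
scheduled for launch in 2027.\cite{Bargiacchi} More have been proposed
for the south pole and for the Lunar Geophysical
Network.\cite{Viswanathan,Molli,Haviland} These instruments should
operate for decades, so it is worth knowing which arrangement of them is
best.

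Merkowitz et al.\ computed the errors in the three coordinates and three
rotation angles of the Moon for five observing
scenarios.\cite{Merkowitz} They found gains of 1.5 to almost 4 from one
or two reflectors near the limb, and further gains from a southern
ground station. Williams, Turyshev, and Boggs estimated similar gains in
orientation, and noted that the tides call for a site near the center of
the disk as well as distant ones.\cite{WTB} Later studies simulated
selected new sites in full dynamical solutions.\cite{Hofmann,Fienga} In
particular, Williams, Boggs, and Currie showed that two northern and two
southern sites would improve many parameters, among them the
displacement Love numbers.\cite{WBC} Comparisons of this kind cannot say
how much better some untried network might be, and we know of no
published global optimum.

In this paper we derive that optimum, first for the six parameters of
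Ref.~\refcite{Merkowitz} and then with the Love numbers added. We also
show that every network without a central reflector can be improved, and
we bound what the existing and proposed sites can achieve. The methods
come from the classical theory of experimental
design.\cite{Elfving,KW,Pukelsheim} What is new is the solution of the
lunar problem. All of our numbers follow from the formulas given here,
and no simulations are used.

\section{Science From a Wider Network}

Tests of gravity use the motion of the lunar center of mass, while
studies of the core use the physical librations. A range to one
reflector mixes these with each other and with the tidal displacement of
the site, which reaches about 10 cm at the monthly period. Ranges to
several sites separate the three effects because each has its own
pattern across the disk.

The tide also carries information about the interior. Its vertical and
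horizontal parts are proportional to the Love numbers $h_2\approx0.04$
and $l_2\approx0.01$, which depend on the elastic structure of the Moon.
The geometry of the Apollo and Lunokhod sites has been too weak for an
independent estimate of $l_2$.\cite{Viswanathan} Sites near the limb
give the longest lever arm for rotation, but at the limb the tide has no
component along the line of sight. A good network must balance these two
demands.

\section{Model for the Error Analysis}

We start from the fixed Earth-Moon geometry of Ref.~\refcite{Merkowitz}.
The $x$ axis points from the Moon to the Earth, at distance
$D=384{,}400$ km, and the $z$ axis points north. A reflector lies at
$\mathbf r=R(x,y,z)$, where $R=1738$ km and $x^2+y^2+z^2=1$. Its place
on the visible disk is $\mathbf v=(y,z)$. We allow all sites with
$x\ge a$, where $0\le a<1$, so that $|\mathbf v|\le k=\sqrt{1-a^2}$. The
limiting case $a=0$ admits the whole near side. The choice $a=0.2$ keeps
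the mean direction of the Earth $11.5^\circ$ above the horizon.

A ground station is displaced from the Earth-Moon line by $b\mathbf s$.
Requiring a lunar elevation of at least $20^\circ$ gives
$|\mathbf s|\le1$ with $b=5987$ km. Then $D/b=64.21$ and
$q\equiv R/b=0.2903$. One telescope supplies different values of
$\mathbf s$ as the Earth turns.

Let the Moon be translated by $(X,Y,Z)$ and rotated through the small
angles $(\Theta_X,\Theta_Y,\Theta_Z)/R$. If $\mathbf n$ is the unit
vector from reflector to station, the range shortens by
$\mathbf n\cdot(X,Y,Z)+(\mathbf r\times\mathbf n)\cdot
(\Theta_X,\Theta_Y,\Theta_Z)/R$. To leading order $n_x=1$ and
$(n_y,n_z)=(b\mathbf s-R\mathbf v)/D$. Keeping the leading term of each
partial derivative, the shortening is
\begin{equation}
g=X+\mathbf A\cdot\mathbf s+\mathbf B\cdot\mathbf v+C\tau,
\qquad \tau=ys_z-zs_y,
\label{eq:rigid}
\end{equation}
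where
\begin{equation}
\mathbf A=\frac bD(Y,Z),\qquad
\mathbf B=(-\Theta_Z,\Theta_Y)-q\mathbf A,\qquad
C=\frac bD\Theta_X .
\label{eq:ABC}
\end{equation}
The neglected terms are of relative order $b/D$, or about 2\%. The
vector $\mathbf B$ is the tilt of the Moon relative to the Earth-Moon
line.

Next consider the tide. Let $\mathbf u=\mathbf r/R$, let $\mathbf e$ be
the instantaneous direction of the Earth, and put
$c=\mathbf u\cdot\mathbf e$. The second-degree displacement is
\[
K\left[\frac{h_2}{2}(3c^2-1)\mathbf u+3l_2c(\mathbf e-c\mathbf u)\right].
\]
Here $K$ varies as the inverse cube of the distance, with mean value
$K_0=81.3R^4/D^3=13.06$ m. The component toward the Earth is
$K[h_2P(c)+l_2Q(c)]$, where
\begin{equation}
P(x)=(3x^3-x)/2,\qquad Q(x)=3(x-x^3).
\end{equation}
To first order in the eccentricity $e_0=0.0549$ and the inclination,
$K=K_0(1+3e_0\cos M)$, and $\mathbf e$ oscillates about the $x$ axis
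with terms in $\sin M$ and $\sin F$. The angles $M$ and $F$ are the mean
anomaly and the argument of latitude. Errors in the three coordinates of
a reflector produce range terms proportional to $1$, $\sin M$, and
$\sin F$, so those parts of the tide are absorbed when the coordinates
are fitted. What remains is the amplitude of $\cos M$,
\begin{equation}
g=X+\mathbf A\cdot\mathbf s+\mathbf B\cdot\mathbf v+C\tau
+T\,[h_2P(x)+l_2Q(x)],
\label{eq:tide}
\end{equation}
with $T=3e_0K_0=2.15$ m. In Eq.~(\ref{eq:tide}) the six rigid parameters
stand for their own $\cos M$ amplitudes. As in
Ref.~\refcite{Merkowitz}, they are left free of dynamical constraints.

We call a station position paired with a reflector a link. A design is
any finite set of links with observing fractions $w_j$ that sum to one,
and $\langle\cdot\rangle$ denotes the average with these weights.
Suppose there are $n$ independent normal points, each with error
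$\sigma$. Link $j$ then measures $g$ with variance $\epsilon^2/w_j$. For
Eq.~(\ref{eq:rigid}), $\epsilon=\sigma/\sqrt n$. For
Eq.~(\ref{eq:tide}) we assume that each link is sampled evenly in $M$
and $F$, which makes the four time functions orthogonal and gives
$\epsilon=\sigma\sqrt{2/n}$. If $f$ is the vector of partial derivatives
of $g$, the normal matrix is $N=\langle ff^{\rm T}\rangle$ and the
covariance is $\epsilon^2N^{-1}$.

We will use a standard lower bound several times.\cite{Elfving} Suppose
that some change of the parameters raises a parameter $p$ by one unit
and changes the signal on link $j$ by $g_j$. The coefficients $\kappa_j$
of any linear unbiased estimate of $p$ satisfy $\sum\kappa_jg_j=1$. The
Cauchy-Schwarz inequality then gives
\begin{equation}
\sigma_p^2=\epsilon^2\sum_j\frac{\kappa_j^2}{w_j}
\ge\frac{\epsilon^2}{\langle g^2\rangle}
\ge\frac{\epsilon^2}{\max_j g_j^2}.
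\label{eq:bound}
\end{equation}
The last expression does not depend on the observing fractions.

\section{Ranging Sites for Position and Orientation}

We describe the precision of the six rigid parameters by four errors:
$\sigma_X$, $\sigma_{\Theta_X}$, and the averages
$\sigma_{\rm pos}^2=(\sigma_Y^2+\sigma_Z^2)/2$ and
$\sigma_{\rm tilt}^2=(\sigma_{\Theta_Y}^2+\sigma_{\Theta_Z}^2)/2$.

Consider four equally spaced reflectors on the circle $|\mathbf v|=k$.
Range to each from the two stations with $|\mathbf s|=1$ whose position
angles differ from its own by $\pm\chi$, and give the eight links equal
weight. The links cross like the struts of a Stewart
platform.\cite{Stewart} This design has
\begin{eqnarray}
&&\sigma_X=\epsilon,\qquad
\sigma_{\rm pos}=\frac{\sqrt2\,D\epsilon}{b\sin\chi},\qquad
\sigma_{\Theta_X}=\frac{D\epsilon}{bk\sin\chi},\nonumber\\
&&\sigma_{\rm tilt}^2=\frac{2\epsilon^2}{k^2}
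\left[1+\frac{(qk-\cos\chi)^2}{\sin^2\chi}\right].
\label{eq:front}
\end{eqnarray}
\emph{Every design that determines the six parameters is matched or
beaten in all four errors by one of these with $0\le\cos\chi\le qk$. No
member of this family can be improved in one error without loss in
another.}

To see this, start from any design. Apply each of the eight symmetries
of a square to $\mathbf v$ and $\mathbf s$ together, and average the
eight copies. Each copy has the same four errors. Since the matrix
inverse is convex, none of the errors grows in the average.

In the averaged design, the half turn removes $\langle\mathbf v\rangle$,
$\langle\mathbf s\rangle$, $\langle\tau\mathbf v\rangle$, and
$\langle\tau\mathbf s\rangle$, and a reflection removes
$\langle\tau\rangle$. The second-moment matrices of $\mathbf s$ and
$\mathbf v$ commute with all eight symmetries, so they are multiples of
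the identity. The normal matrix therefore consists of an entry 1 for
$X$, an entry $\langle\tau^2\rangle$ for $C$, and, for each component of
$\mathbf A$ and $\mathbf B$, the block
\begin{equation}
\frac12\left(\begin{array}{cc}
\langle|\mathbf s|^2\rangle&\gamma\\
\gamma&\langle|\mathbf v|^2\rangle\end{array}\right),
\qquad\gamma=\langle\mathbf s\cdot\mathbf v\rangle .
\end{equation}
Now $\langle|\mathbf s|^2\rangle\le1$,
$\langle|\mathbf v|^2\rangle\le k^2$, and
\[
\langle\tau^2\rangle=\langle|\mathbf s|^2|\mathbf v|^2\rangle
-\langle(\mathbf s\cdot\mathbf v)^2\rangle\le k^2-\gamma^2 .
\]
The eight-link design with $k\cos\chi=\gamma$ attains all three limits.
Its normal matrix exceeds that of the averaged design by a nonnegative
diagonal matrix, so its covariance is no larger.

Inverting its block and using Eq.~(\ref{eq:ABC}) gives
$\sigma_{\rm tilt}^2=2\epsilon^2(1+q^2k^2-2q\gamma)/(k^2-\gamma^2)$ and
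the rest of Eq.~(\ref{eq:front}). A negative $\cos\chi$ is beaten by
zero, and a value above $qk$ is beaten by $qk$. Between these limits,
increasing $\cos\chi$ strictly lowers $\sigma_{\rm tilt}$ and strictly
raises $\sigma_{\rm pos}$. This completes the proof.

\begin{table}[h]
\tbl{Errors in meters on the six degrees of freedom. The first two rows
are quoted from Merkowitz et al. The others are optimal designs with
$\epsilon=2.5$ cm.}
{\begin{tabular}{@{}|l|c|c|c|c|c|c|@{}}\hline
Design&$X$&$Y$&$Z$&$\Theta_X$&$\Theta_Y$&$\Theta_Z$\\ \hline
Network of 2007&0.265&6.271&23.294&15.958&0.179&0.225\\
Best scenario of 2007&0.030&2.501&2.902&4.244&0.050&0.078\\ \hline
$a=0$, $\chi=90^\circ$&0.025&2.27&2.27&1.61&0.037&0.037\\
$a=0$, $\cos\chi=q$&0.025&2.37&2.37&1.68&0.035&0.035\\
$a=0.2$, $\chi=90^\circ$&0.025&2.27&2.27&1.64&0.038&0.038\\ \hline
\end{tabular}\label{tab:rigid}}
\end{table}

Table~\ref{tab:rigid} compares these designs with
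Ref.~\refcite{Merkowitz}. The third row improves all six entries of the
best scenario there, by factors of 1.1 to 2.6, and those of the 2007
network by factors of 2.8 to 10.6. That paper does not list its weights
or elevation limits in full. We have read its entries as referring to
the total weight of one 2.5 cm normal point, and the ratios depend on
this reading.

The pairing of stations with reflectors matters. If every station in the
$\chi=90^\circ$ design ranged equally to every reflector,
$\langle\tau^2\rangle$ would fall from $k^2$ to $k^2/2$. The crossed
schedule thus halves the data needed for $\Theta_X$. With the Earth's
axis along $z$, its four station positions can be taken as
$(\pm1,\pm1)/\sqrt2$. Two telescopes at latitudes $\pm41.6^\circ$ supply
them by observing low in the east and in the west.

\section{Ranging Sites for Lunar Tides}

The designs above use a single value of $x$ and cannot measure the tide.
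For all eight parameters of Eq.~(\ref{eq:tide}) we minimize the volume
of the error ellipsoid, which means maximizing $\det N$. This criterion
is independent of units and of linear changes of parameters, so we may
take
\[
f=(1,\,x,\,x^3,\,y,\,z,\,s_y,\,s_z,\,\tau)^{\rm T}.
\]
If $c_1$ and $c_3$ are the coefficients of $x$ and $x^3$, then
\begin{equation}
Th_2=c_1+c_3,\qquad Tl_2=c_1/2+c_3/6 .
\label{eq:love}
\end{equation}

We call the sites with a common value of $x$ a ring, and write
$S=\langle|\mathbf v|^2\rangle$. A design is balanced if it meets three
conditions:
\begin{enumerate}
\item The weighted mean of $\mathbf v$ vanishes on each ring.
\item The links to each reflector come in equally weighted pairs
$\pm\mathbf s$, with $|\mathbf s|=1$ and $\mathbf s\cdot\mathbf v=0$.
\item The matrices $\langle\mathbf v\mathbf v^{\rm T}\rangle$ and
$\langle\mathbf s\mathbf s^{\rm T}\rangle$ are multiples of the identity.
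\end{enumerate}
Any set of rings and ring weights can be balanced. It is enough to put
an equilateral triangle on each ring, and to observe a central reflector
equally from two perpendicular pairs of stations.

Our main result is the following. \emph{Every design that minimizes the
error volume puts weight $w_0$ on the outermost ring $x=a$, weight $w_1$
on one intermediate ring $x=\xi$, and weight $w_2=1/6$ at the center
$x=1$. Every balanced design with these rings and weights is optimal.}
The weights and $\xi$ are the unique solution, with $w_0,w_1>0$ and
$a<\xi<1$, of
\begin{equation}
\frac1{w_0}+\frac{3(1-a^2)}S=\frac1{w_1}+\frac{3(1-\xi^2)}S=6,
\label{eq:w}
\end{equation}
\begin{equation}
\frac1{\xi-a}-\frac1{1-\xi}+\frac1{1+a+\xi}=\frac{3w_1\xi}S,
\label{eq:xi}
\end{equation}
where $S=w_0(1-a^2)+w_1(1-\xi^2)$. For the whole near side, substitution
shows that the solution is
\begin{equation}
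a=0:\qquad \xi=\frac12,\qquad
(w_0,w_1,w_2)=\left(\frac12,\frac13,\frac16\right),\qquad S=\frac34 .
\label{eq:321}
\end{equation}
For $a=0.2$ it is $\xi\approx0.583$, with weights $0.520$, $0.313$, and
$0.167$.

We prove this by finding the best balanced design on three such rings,
and then comparing it with all other designs by the method of Kiefer and
Wolfowitz.\cite{KW} Let $(x_0,x_1,x_2)=(a,\xi,1)$. For each index $i$,
with $j$ and $m$ the other two, define
\[
L_i(x)=\frac{(x-x_j)(x-x_m)(x+x_j+x_m)}
{(x_i-x_j)(x_i-x_m)(x_i+x_j+x_m)} .
\]
These cubics have no $x^2$ term, so they can replace $1$, $x$, and $x^3$
in $f$. Each equals one on its own ring and zero on the others. In this
basis a balanced design has
\begin{equation}
N={\rm diag}\,(w_0,\,w_1,\,w_2,\,S/2,\,S/2,\,1/2,\,1/2,\,S).
\label{eq:diag}
\end{equation}
Indeed, the first condition removes $\langle L_i\mathbf v\rangle$. The
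second removes every moment that is odd in $\mathbf s$. It also gives
$\tau^2=|\mathbf v|^2$ and $\tau\mathbf s=(-z,y)$, and the latter has
mean zero. The third condition fixes the remaining entries.

In the original basis, therefore,
\[
\det N=\frac{w_0w_1w_2V^2S^3}{16},\qquad
V=(1-a)(\xi-a)(1-\xi)(1+a+\xi).
\]
This vanishes when a weight vanishes or when $\xi$ reaches $a$ or 1, so
it has an interior maximum. There, $1/w_i+3(1-x_i^2)/S$ takes the same
value for all $i$. Multiplying by $w_i$ and summing shows that this
value is 6, which gives Eq.~(\ref{eq:w}) and $w_2=1/6$. Setting the
derivative in $\xi$ to zero gives Eq.~(\ref{eq:xi}), whose left side is
$L_1'(\xi)$. A solution therefore exists. The same sum shows that the
weights of any solution add to one.

Let $N$ belong to any solution. Since
$\tau^2\le|\mathbf v|^2|\mathbf s|^2$, every allowed link satisfies
\begin{equation}
f^{\rm T}N^{-1}f=\sum_i\frac{L_i^2}{w_i}
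+\frac{2|\mathbf v|^2+\tau^2}S+2|\mathbf s|^2\le\phi(x)+2,
\label{eq:d}
\end{equation}
where $\phi(x)=\sum_iL_i(x)^2/w_i+3(1-x^2)/S$. Equation~(\ref{eq:w}) and
$w_2=1/6$ say that $\phi=6$ on the three rings, and Eq.~(\ref{eq:xi})
says that $\phi'(\xi)=0$. Moreover, $\phi$ has degree six, a positive
leading coefficient $\lambda$, and no $x^5$ term. Hence
\begin{equation}
\phi(x)-6=\lambda(x-a)(x-1)(x-\xi)^2\,[x^2+(1+a+2\xi)x+\mu]
\label{eq:factor}
\end{equation}
for some constant $\mu$.

The derivative $L_0'(a)$ has the sign of $3a^2-(1+\xi+\xi^2)$, which is
negative. Thus $\phi'(a)=2L_0'(a)/w_0-6a/S<0$, and the bracket in
Eq.~(\ref{eq:factor}) is positive at $x=a$. The bracket increases for
$x\ge0$, so $\phi\le6$ on $[a,1]$, with equality only on the three
rings. For $a=0$ this can be checked directly from
\[
\phi(x)=6-\frac49\,x(1-x)(2x-1)^2(20x^2+40x+21).
\]

Now let $N'$ be the normal matrix of any design. Averaging
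Eq.~(\ref{eq:d}) over its links gives ${\rm tr}(N^{-1}N')\le8$. The
eight eigenvalues of $N^{-1}N'$ are nonnegative, so their product is at
most one and $\det N'\le\det N$. Equality requires $N'=N$, and also
$f^{\rm T}N^{-1}f=8$ on every link used. All links must then lie on the
same three rings, with the same ring weights. This proves both
optimality and uniqueness.

\emph{For $a=0$, the optimum can be reached with six reflectors and no
fewer.} Place one at the center and two on the equator at longitudes
$\pm60^\circ$, each with weight $1/6$. On the limb, place one at
$\mathbf v=(1,0)$ with weight $1/10$, and two at
$\mathbf v=(-1,\pm\sqrt{15})/4$ with weight $1/5$ each. The ring means
vanish, $\langle yz\rangle=0$, and
$\langle y^2\rangle=\langle z^2\rangle=3/8$. With stations chosen by the
second condition, the five outer sites contribute $3/8$ to
$\langle s_y^2\rangle$, $11/24$ to $\langle s_z^2\rangle$, and nothing
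to $\langle s_ys_z\rangle$. Observing the center with weight $1/8$ from
$(\pm1,0)$ and $1/24$ from $(0,\pm1)$ balances the design.

Conversely, $N'=N$ forces the mean of $\mathbf v$ to vanish on each
ring, so each outer ring needs at least two sites. With only five sites
in all, the limb would hold an opposite pair. That pair alone would give
a second moment of $1/2$ along its diameter, above the required $3/8$.

The errors of a balanced design follow from Eqs.~(\ref{eq:ABC}) and
(\ref{eq:diag}):
\begin{equation}
\sigma_{\rm pos}=\frac{\sqrt2\,D\epsilon}b,\qquad
\sigma_{\Theta_X}=\frac{D\epsilon}{b\sqrt S},\qquad
\sigma_{\rm tilt}^2=2\epsilon^2\left(\frac1S+q^2\right).
\label{eq:bal}
\end{equation}
The mean signals $\bar g_i$ on the rings are independent, with variances
$\epsilon^2/w_i$. Applying Eq.~(\ref{eq:love}) to $\sum\bar g_iL_i$ with
$a=0$ and $\xi=1/2$ gives
\begin{equation}
Th_2=\bar g_2-\bar g_0,\qquad
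Tl_2=(-17\bar g_0+16\bar g_1+\bar g_2)/18 .
\label{eq:est}
\end{equation}
The 3:2:1 design thus has $\sigma_{h_2}=2.83\,\epsilon/T$ and
$\sigma_{l_2}=2.04\,\epsilon/T$. For $a=0.2$ the coefficients of
$(\bar g_0,\bar g_1,\bar g_2)$ are $(-1.689,0.843,0.847)$ for $Th_2$ and
$(-1.455,1.592,-0.137)$ for $Tl_2$.

These Love number errors do not require ideal ground stations. If all
reflectors are observed from the same distribution of station positions,
the rigid terms contribute equally to the three ring means and cancel in
Eq.~(\ref{eq:est}). One telescope is then enough.

The 3:2:1 design is also within factors of 1.42 and 1.18 of the best
that can be done for $h_2$ or $l_2$ alone. Using the signals
$P+Q/2-1/2=x-1/2$ and $Q-1/\sqrt3$ in Eq.~(\ref{eq:bound}) shows that
every design has $\sigma_{h_2}\ge2\epsilon/T$ and
$\sigma_{l_2}\ge\sqrt3\,\epsilon/T$. The first limit is attained by a
balanced design divided equally between the limb and the center, where
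$Q=0$. The second is attained by dividing equally between the limb and
the ring $x=1/\sqrt3$, where $P=0$.

\section{Rationale for a Central Retroreflector}

A mission may have priorities other than the error volume, but the case
for a central site does not depend on that choice. \emph{Any design that
determines the eight parameters without a central reflector is beaten by
a balanced design using the center and two rings.} By this we mean that
at least one Love number has a strictly smaller error, while there is no
loss in any combination of $X$, $h_2$, and $l_2$, in $\Theta_X$, or in
the direction-averaged errors of $\mathbf A$ and $\mathbf B$. The proof
adapts a moment argument known from polynomial
regression.\cite{Garza,DetteMelas}

The original design must use at least three values of $x$, all below 1.
Let $\pi(x)=(x-\xi_1)(x-\xi_2)$ be the quadratic for which
$\langle(1-x)\pi\rangle=\langle(1-x)x\pi\rangle=0$. As an orthogonal
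polynomial for a positive weight, it has two distinct roots in $[a,1)$.
Choose weights at $\xi_1$, $\xi_2$, and 1 that reproduce the averages of
$1$, $x$, and $x^2$. Division by $(1-x)\pi$ shows that they reproduce
the average of every polynomial of degree four. This is the Gauss-Radau
rule. Applying it to $(1-x)(x-\xi_2)^2$, $(1-x)(x-\xi_1)^2$, and $\pi^2$
shows that the three weights are positive.

The polynomial
\[
G(x)=(x-1)\,\pi(x)^2\,(x+1+2\xi_1+2\xi_2)
\]
equals $x^6$ plus terms of degree at most four. It vanishes on the new
rings and has a strictly negative average over the old design. The new
design therefore has a larger $\langle x^6\rangle$. The other entries in
the block of $N$ belonging to $(1,x,x^3)$ are unchanged, and so is
$S=1-\langle x^2\rangle$.

Balance the new design. The covariance of these three coefficients is
then $\epsilon^2$ times the inverse of the new block, whereas the old
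covariance was at least $\epsilon^2$ times the inverse of the old block.
The reduction in covariance is thus positive semidefinite, and it is
strictly positive for $c_3$. Since $c_3=T(3h_2/2-3l_2)$, it cannot
vanish for both Love numbers. Finally, the new variance of $C$ is
$\epsilon^2/S$, and the mean variances of $\mathbf A$ and $\mathbf B$
are $2\epsilon^2$ and $2\epsilon^2/S$. By the first inequality in
Eq.~(\ref{eq:bound}), no design with the same $S$ does better. This
completes the proof.

\section{Existing and Proposed Retroreflectors}

To measure the gain over current plans, we combine the six existing
reflectors with four proposed regions. These are Reiner Gamma, the
destination of MoonLIGHT; the Procellarum and Schickard sites of the
Lunar Geophysical Network;\cite{Haviland} and the south pole. The nominal
coordinates we adopt are in Table~\ref{tab:sites}. We allow this network
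any stations and any schedule, and we credit the old arrays with the
precision of the new ones.

Consider the three signals
\begin{eqnarray}
g_h&=&P+0.75\,Q+0.03\,y-0.56\,z-0.80,\nonumber\\
g_l&=&Q+0.78\,P+0.40\,y-0.62\,z-0.88,\label{eq:cert}\\
g_*&=&P+0.10\,Q-0.22 .\nonumber
\end{eqnarray}
The first and third result from a unit change in $Th_2$, and the second
from a unit change in $Tl_2$, each accompanied by changes in other
parameters. At all ten sites $|g_h|<0.246$ and $|g_l|<0.262$.
Equation~(\ref{eq:bound}) therefore gives
$\sigma_{h_2}>4.06\,\epsilon/T$ and $\sigma_{l_2}>3.81\,\epsilon/T$ for
every schedule.

\begin{table}[h]
\tbl{Six existing and four proposed sites, with north latitude and east
longitude in degrees, and the values of the three test signals.}
{\begin{tabular}{@{}|l|r|r|r|r|r|r|@{}}\hline
Site&Lat.&Long.&$x$&$g_h$&$g_l$&$g_*$\\ \hline
Apollo 11&$0.7$&$23.5$&0.917&$0.232$&$0.254$&$0.522$\\
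Apollo 14&$-3.6$&$-17.5$&0.952&$0.245$&$-0.055$&$0.624$\\
Apollo 15&$26.1$&$3.6$&0.896&$-0.016$&$-0.108$&$0.465$\\
Lunokhod 1&$38.3$&$-35.0$&0.643&$-0.235$&$-0.253$&$-0.030$\\
Lunokhod 2&$25.8$&$30.9$&0.773&$-0.024$&$0.208$&$0.179$\\
NGLR-1&$18.6$&$61.8$&0.448&$-0.237$&$0.261$&$-0.202$\\ \hline
Reiner Gamma&$7.5$&$-59.0$&0.511&$-0.105$&$-0.212$&$-0.162$\\
Procellarum&$15.0$&$-35.0$&0.791&$0.052$&$-0.103$&$0.216$\\
Schickard&$-44.3$&$-55.1$&0.409&$0.239$&$0.261$&$-0.220$\\
South pole&$-90.0$&$0.0$&0.000&$-0.240$&$-0.260$&$-0.220$\\ \hline
\end{tabular}\label{tab:sites}}
\end{table}

The rotations can be bounded in the same way. All ten sites satisfy
$|\mathbf v-\mathbf v_0|^2<0.823$, where
$\mathbf v_0=(y_0,z_0)=(0.028,-0.094)$. The signals $z-z_0$ and $y_0-y$
give $\sigma_{\Theta_Y}^{-2}+\sigma_{\Theta_Z}^{-2}<0.823/\epsilon^2$,
and hence $\sigma_{\rm tilt}^2>2\epsilon^2/0.823$. The signal
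$(b/D)[(y-y_0)s_z-(z-z_0)s_y]$ gives
$\sigma_{\Theta_X}^2>(D\epsilon/b)^2/0.823$.

\begin{table}[h]
\tbl{Errors with all eight parameters estimated. Each entry in the first
row is a lower bound over all schedules. Each of the other rows is
achieved by a single balanced design.}
{\begin{tabular}{@{}|l|c|c|c|c|@{}}\hline
Design&$T\sigma_{h_2}/\epsilon$&$T\sigma_{l_2}/\epsilon$&
$\sigma_{\rm tilt}/\epsilon$&$\sigma_{\Theta_X}/\epsilon$\\ \hline
Ten sites, any schedule&$>4.06$&$>3.81$&$>1.558$&$>70.7$\\ \hline
Optimum for $a=0$ (3:2:1)&2.83&2.04&1.684&74.1\\
Same rings, weights 82:10:8&3.70&3.00&1.550&67.9\\
Optimum for $a=0.2$&3.47&3.50&1.73&76.4\\ \hline
\end{tabular}\label{tab:compare}}
\end{table}

The results are collected in Table~\ref{tab:compare}. Six optimally
placed reflectors beat the ten sites by a factor of more than 1.43 in
$h_2$ and more than 1.86 in $l_2$. These correspond to factors of more
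than 2.0 and 3.4 in the amount of data. The 3:2:1 rotation errors are
within 9\% of the lower bounds for the ten sites. Moving weight to the
limb, as in the third row, gives one design that beats all four bounds
at once. An advantage in both Love numbers remains even when our sites
are kept $11.5^\circ$ from the limb and the ten-site network keeps its
pole.

The signals $g_h$ and $g_l$ exploit the confusion between tides and
librations. If the monthly librations are instead fixed by a dynamical
model, those two bounds no longer apply, and the advantage may vanish
when all ten reflectors are equally precise. The signal $g_*$, however,
contains no libration term. Its magnitude is at most 0.22 at the five
new sites and below $3\times0.22$ at the five old ones. If normal points
from the old arrays are at least three times noisier than those from the
new reflectors, Eq.~(\ref{eq:bound}) with the rescaled weights gives
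$\sigma_{h_2}>4.5\,\epsilon/T$, even with perfectly known librations.

\section{Conclusions}

The geometric error analysis of lunar ranging has an explicit optimum.
For a rigid Moon it uses reflectors as near the limb as possible,
observed along crossed links. For a deforming Moon it uses the outermost
available ring, one intermediate ring, and the center of the disk. The
center receives exactly one sixth of the observations, however close to
the limb the other sites are allowed to be.

These results are exact for Eqs.~(\ref{eq:rigid}) and (\ref{eq:tide}),
which are idealizations. They omit correlated atmospheric and thermal
errors, and the extra information in second-order tidal terms and in the
equations of motion. A site exactly on the limb sees the Earth only
about half of the time and cannot be sampled evenly, so $a=0.2$ is the
more practical case. Our errors are therefore not forecasts for a global
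solution such as that of Ref.~\refcite{WBC}. They identify the networks
that such solutions should test next.

Part of the best network is already in place or planned. NGLR-1 and
Reiner Gamma lie $63^\circ$ and $59^\circ$ from the center, on roughly
opposite sides, close to the intermediate ring of Eq.~(\ref{eq:321}).
The south pole lies on the outer ring. The missing elements are limb
sites to balance the pole and a modern reflector near the center of the
disk, in Sinus Medii.

\begin{thebibliography}{99}

\bibitem{Bargiacchi} G. Bargiacchi et al., Lunar laser ranging analyses
of NGLR-1 data with PEP and prospects for MPAc: towards one millimeter
range precision, arXiv:2611.23393 (2026).

\bibitem{Viswanathan} V. Viswanathan et al., Next-generation geodesy at
the lunar south pole: an opportunity enabled by the Artemis III crew,
arXiv:2009.03985 (2020).

\bibitem{Molli} S. Molli et al., NovaMoon: a strategic lunar reference
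station for positioning, timing, and largely enhanced science in the
Earth-Moon system, arXiv:2602.08432 (2026).

\bibitem{Haviland} H. F. Haviland et al., The Lunar Geophysical Network
landing sites science rationale, {\it Planet. Sci. J.} {\bf 3} (2022) 40.

\bibitem{Merkowitz} S. M. Merkowitz, P. W. Dabney, J. C. Livas,
J. F. McGarry, G. A. Neumann and T. W. Zagwodzki, Laser ranging for
gravitational, lunar, and planetary science, arXiv:0712.3539 (2007).

\bibitem{WTB} J. G. Williams, S. G. Turyshev and D. H. Boggs, Lunar
laser ranging tests of the equivalence principle with the Earth and
Moon, arXiv:gr-qc/0507083 (2005).

\bibitem{Hofmann} F. Hofmann, J. M\"uller and L. Biskupek, Benefit of
further ground stations and retro-reflectors for lunar laser ranging
analysis, {\it Geophys. Res. Abstr.} {\bf 15} (2013) EGU2013-4330.

\bibitem{Fienga} A. Fienga, N. Rambaux and K. So\'snica, Lunar
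references systems, frames and time-scales in the context of the ESA
programme Moonlight, arXiv:2409.10043 (2024).

\bibitem{WBC} J. G. Williams, D. H. Boggs and D. G. Currie,
Next-generation laser ranging at Lunar Geophysical Network and
Commercial Lander Payload Service sites, {\it Planet. Sci. J.} {\bf 3}
(2022) 136.

\bibitem{Elfving} G. Elfving, Optimum allocation in linear regression
theory, {\it Ann. Math. Statist.} {\bf 23} (1952) 255.

\bibitem{KW} J. Kiefer and J. Wolfowitz, The equivalence of two extremum
problems, {\it Canad. J. Math.} {\bf 12} (1960) 363.

\bibitem{Pukelsheim} F. Pukelsheim, {\it Optimal Design of Experiments}
(Wiley, New York, 1993).

\bibitem{Stewart} D. Stewart, A platform with six degrees of freedom,
{\it Proc. Inst. Mech. Eng.} {\bf 180} (1965) 371.

\bibitem{Garza} A. de la Garza, Spacing of information in polynomial
regression, {\it Ann. Math. Statist.} {\bf 25} (1954) 123.

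\bibitem{DetteMelas} H. Dette and V. B. Melas, A note on the de la Garza
phenomenon for locally optimal designs, {\it Ann. Statist.} {\bf 39}
(2011) 1266.

\end{thebibliography}

\end{document}
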